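\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\small

\title{\bf Sharp cap covering numbers for every log-concave measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
For a log-concave probability measure $\mu$ on $\R^n$, $n\gr2$, let $W_t$ be the set of points of half-space depth at most $t$, and put $w_\mu(t)=\mu(W_t)$. We prove that for $0<t\ls1/3$ and $0<\varepsilon\ls1$ the least number of half-spaces of measure at most $(1+\varepsilon)t$ that cover $W_t$ equals
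$$\Big(\frac n\varepsilon\Big)^{(n-1)/2}\,\frac{w_\mu(t)-w_\mu(t/2)}{t}$$
up to a factor $C^n$, where $C$ is an absolute constant. This reduces the constant $e^{Cn^2}$ in a theorem of Pafis to $(Cn)^{(n-1)/2}$ and gives a matching lower bound for every measure. We also determine, with the same precision and for $(1+\varepsilon)t\ls1/3$, how many Borel sets of measure at most $(1+\varepsilon)t$ are needed so that each half-space of measure $t$ lies in one of them. The answer is the same expression with exponent $n-1$. Both results extend to $1+\varepsilon\ls e^n$, with $\log(1+\varepsilon)$ in place of $\varepsilon$.
\end{abstract}

\section{Introduction}

The aim of this paper is to find the exact order of the economic cap covering numbers of a log-concave measure, as functions of the measure, the depth level, the size of the caps and the dimension.

Let $\mu$ be a log-concave probability measure on $\R^n$, $n\gr2$. The half-space depth $q_\mu(x)$ is the infimum of $\mu(H)$ over the closed half-spaces $H$ that contain $x$. Put
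$$K_t=\{q_\mu\gr t\},\qquad W_t=\{q_\mu\ls t\},\qquad w_\mu(t)=\mu(W_t).$$
The set $W_t$ is the wet part of $\mu$ at level $t$. When $\mu$ is uniform on a convex body and $t$ is small, the economic cap covering theorem of B\'ar\'any and Larman~\cite{BL} covers the wet part by $O_n(w_\mu(t)/t)$ caps of measure $O_n(t)$. Its proof packs Macbeath regions, following Ewald, Larman and Rogers~\cite{ELR}. The theorem is a basic tool in the study of random polytopes and of polytopal approximation.

Pafis~\cite{P} recently extended it to log-concave measures. Write $N_\mu(t,\varepsilon)$ for the least cardinality of a cover of $W_t$ by closed half-spaces of measure at most $(1+\varepsilon)t$. By \cite[Theorem~3.16 and Remark~3.17]{P},
\begin{equation}\label{eq:pafis}
N_\mu(t,\varepsilon)\ls e^{Cn^2}\,\varepsilon^{-(n-1)/2}\,\frac{w_\mu(t)-w_\mu(a_nt)}{t},\qquad 0<t<\frac1{4e},\quad 0<\varepsilon\ls1,
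\end{equation}
where $a_n$ is exponentially small in $n$. The constant obtained there remains $e^{Cn^2}$ when half-spaces of measure $C^nt$ are allowed. For general $\mu$ the lower bound in \cite{P} is $w_\mu(t)/((1+\varepsilon)t)$, and the power of $\varepsilon$ is shown to be necessary for Gaussian measures.

The same paper treats a containment problem. Let $J_\mu(t,\varepsilon)$ be the least number of Borel sets of measure at most $(1+\varepsilon)t$ such that every closed half-space of measure at most $t$ lies in one of them. Then $J_\mu(t,\varepsilon)=O_n(w_\mu(t)/t)$ provided that $\varepsilon$ exceeds an unspecified function of $n$ \cite[Theorem~1.4]{P}.

The dependence on the dimension has been studied in some neighboring problems. Sch\"utt~\cite{S} placed a polytope with at most $(Cn)^{n/2}w_\mu(t)/t$ vertices between a convex body and its floating body. Nasz\'odi, Nazarov and Ryabogin~\cite{NNR} and Arya, da Fonseca and Mount~\cite{AFM24} obtained single-exponential constants for Banach--Mazur approximation. Brazitikos and Pafis~\cite{BP} showed that a log-concave random polytope, with a suitable exponential sample size, has $n^{n/2}e^{O(n)}$ facets on average.

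\medskip

\noindent\textbf{Main results.} We write $A\preceq B$ if $A\ls C^nB$ for an \emph{absolute} constant $C$, and $A\simeq B$ if $A\preceq B\preceq A$. Set
$$\Delta_\mu(t)=w_\mu(t)-w_\mu(t/2),\qquad m(t)=\min\{n,\log(1/t)\}.$$

\begin{theorem}\label{th:main}
Let $\mu$ be a log-concave probability measure on $\R^n$, $n\gr2$, and let $0<t\ls1/3$. If $\varepsilon>0$ and $\eta=\log(1+\varepsilon)\ls m(t)$, then
$$N_\mu(t,\varepsilon)\simeq\Big(\frac n\eta\Big)^{(n-1)/2}\frac{\Delta_\mu(t)}{t}\simeq\Big(\frac{m(t)}\eta\Big)^{(n-1)/2}\frac{w_\mu(t)}{t}.$$
\end{theorem}

Every $0<\varepsilon\ls1$ is allowed here. Thus \eqref{eq:pafis} holds with $(Cn)^{(n-1)/2}$ in place of $e^{Cn^2}$ and $1/2$ in place of $a_n$, and in this form it can be reversed for every $\mu$. At the other end of the range, $W_t$ is covered by at most $C^nw_\mu(t)/t$ half-spaces of measure at most $e^nt$. For $t\ls e^{-n}$, no measure admits such a cover with $e^{o(n)}$ in place of $e^n$. The theorem fails when $\eta/n\to\infty$ (Remark~\ref{rem:range}). Our proof uses the slicing theorem of Klartag and Lehec~\cite{KL}, and the lower bound in turn implies that theorem (Remark~\ref{rem:slicing}).

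For the containment problem the exponent doubles.

\begin{theorem}\label{th:containment}
Under the assumptions of Theorem~$\ref{th:main}$,
$$J_\mu(t,\varepsilon)\preceq\Big(\frac n\eta\Big)^{n-1}\frac{\Delta_\mu(t)}{t}.$$
If also $(1+\varepsilon)t\ls1/3$, then the same relation holds with $\simeq$.
\end{theorem}

In particular, $C^nw_\mu(t)/t$ sets of measure at most $e^nt$ suffice. Proposition~\ref{prop:family} gives a version for an arbitrary family of half-spaces. We do not try to optimize the absolute constants.

Section~\ref{sec:depth} contains the estimates for half-space depth. The key one is Theorem~\ref{th:section}, which measures the loss of depth at a point of a hyperplane away from the barycenter of the section. Theorem~\ref{th:main} is proved in Section~\ref{sec:cover}, together with a sharp bound for polytopes between two depth regions. Theorem~\ref{th:containment} is proved in Section~\ref{sec:containment}.

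\section{Notation and depth estimates}\label{sec:depth}

The letters $c,C,C_0,C_1,\ldots$ stand for positive absolute constants; those with subscripts keep their values. Fixed powers of $n$ are absorbed by $\preceq$. We write $|A|$ for volume in the appropriate dimension, $h_A$ for the support function, $A^\circ$ for the polar body, and $du$ for surface measure on $S^{n-1}$. Half-spaces are closed, and symmetric means symmetric about the origin.

Log-concave measures are assumed to be full-dimensional. We denote by $f$ the upper-semicontinuous log-concave density of $\mu$, and put $q=q_\mu$ and $\psi=-\log q$. By \cite[Theorem~2.1 and Lemma~2.3]{P}, the function $q$ is continuous, $\psi$ is convex, the infimum defining $q$ is attained, and $K_t$ is compact. For $0<t<\max q$ we have $\partial K_t=\{q=t\}$, which is a null set. If $q(x)>0$, then $x$ is interior to the support of $\mu$.

We use the following known results; see \cite{BGVV} for the classical ones. Here $\nu$ is a log-concave probability measure on $\R^k$ with density $g$ and barycenter $b_\nu$.

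\begin{itemize}
\item Gr\"unbaum's inequality states that $q_\nu(b_\nu)\gr1/e$. Borell's lemma gives $\|Y\|_{2r}\ls C\|Y\|_r$ for a real log-concave random variable $Y$ and $r\gr1$.

\item A convex body $L\subseteq\R^k$ satisfies $|L-L|\ls4^k|L|$ (Rogers--Shephard). If its barycenter is $0$, then $|L\cap(-L)|\gr2^{-k}|L|$ (Milman--Pajor~\cite{MP}). If it is symmetric, then $(c/k)^k\ls|L||L^\circ|\ls(C/k)^k$ (Bourgain--Milman and Blaschke--Santal\'o).

\item The slicing theorem~\cite{KL} states that $\|g\|_\infty^2\det\Cov(\nu)\ls C^k$. The centroid body $Z_r(\nu)$ has support function $u\mapsto\|\ip{\cdot-b_\nu}{u}\|_{L_r(\nu)}$, and
\begin{equation}\label{eq:Zr}
(cr/k)^{k/2}\ls\|g\|_\infty|Z_r(\nu)|\ls(Cr/k)^{k/2},\qquad1\ls r\ls k.
\end{equation}
The left inequality comes from \cite{LYZ,PP}. The right one is the estimate of Paouris \cite[Theorem~5.1.17]{BGVV} combined with the slicing theorem.

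\item For a convex body $K$ and $x\in K$, let $M_K^\lambda(x)=x+\lambda((K-x)\cap(x-K))$ be the Macbeath region. By \cite[Lemma~2.4]{AFM17} (see also \cite[Lemma~3.9]{P}),
\begin{equation}\label{eq:macbeath}
M_K^{1/5}(x)\cap M_K^{1/5}(y)\ne\varnothing\quad\Longrightarrow\quad M_K^{1/5}(y)\subseteq M_K^{4/5}(x).
\end{equation}

\item Let $0<\delta<1/2$. By \cite{NNR}, a convex body $L\subseteq\R^n$ with barycenter $0$ contains a polytope that has at most $C^n\delta^{-(n-1)/2}$ vertices and contains $(1-\delta)L$. Polarity about the Santal\'o point then gives, for every convex body $L$, a polytope $P$ with at most $C^n\delta^{-(n-1)/2}$ facets and
\begin{equation}\label{eq:NNR}
L\subseteq P\subseteq L+2\delta(L-L).
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:density}
For every $x\in\R^n$ we have $f(x)\gr4^{-n}q(x)^2\|f\|_\infty$. In particular, if $b_\mu=0$, then
\begin{equation}\label{eq:radial}
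f(\lambda y)\gr\min\{f(0),f(y)\}\succeq f(y),\qquad y\in\R^n,\quad 0\ls\lambda\ls1.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ maximize $f$. Integrating $\sqrt{f(y)f(z)}\ls f((y+z)/2)$ gives $\int\sqrt f\ls2^n\|f\|_\infty^{-1/2}$. The convex set $\{f>f(x)\}$ does not contain $x$, so $f\ls f(x)$ in the interior of some half-space $H\ni x$. Hence $q(x)\ls\mu(H)\ls\sqrt{f(x)}\int\sqrt f$. The second assertion follows from Gr\"unbaum's inequality.
\end{proof}

A \emph{cell} with center $x$ is a set $Q=x+B$, where $B$ is a symmetric convex body. Its \emph{weight} is $|Q|\inf_Qf$, which is at most $\mu(Q)$. For a convex set $K$ and $v>0$, let $\mathcal C(K,v)$ be the set of centers of cells that lie in $K$ and have weight at least $v$. The Brunn--Minkowski inequality and the log-concavity of $f$ show that $\mathcal C(K,v)$ is convex.

\begin{proposition}\label{prop:cells}
There are absolute constants $c_0>0$ and $C_0\gr1$ such that the following hold for $1\ls m\ls n$ and $t>0$, with $K=K_{te^{-C_0m}}$ and $v=(c_0m/n)^{n/2}t$.
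\begin{enumerate}
\item[\rm(i)] If $D$ is closed and convex and $\mu(D)\gr t$, then $D\cap K$ contains a cell of weight at least $v$.
\item[\rm(ii)] $K_t\subseteq\mathcal C(K,v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use one-sided centroid bodies as in \cite{BGP}. Let $X$ have law $\nu=\mu(\,\cdot\mid D)$, with density $g$. Define $Z^+$ by $h_{Z^+}(u)=\|\ip{X-b_\nu}{u}_+\|_m$. The event $\ip{X-b_\nu}{u}>0$ has probability at least $1/e$. Conditioning on it, and applying Borell's lemma and the Paley--Zygmund inequality, we get
$$\mathbb P\big(\ip{X-b_\nu}{u}\gr\tfrac12h_{Z^+}(u)\big)\gr e^{-1}(1-2^{-m})^2C^{-2m}\gr e^{-C_0m}.$$
Thus $q_\nu\gr e^{-C_0m}$ on $L=b_\nu+\frac12Z^+$. Since $q\gr tq_\nu$, we have $L\subseteq D\cap K$. Lemma~\ref{lem:density}, applied to $\nu$, gives $f\succeq t\|g\|_\infty$ on $L$. Moreover $Z_m(\nu)\subseteq Z^+-Z^+$, so the Rogers--Shephard inequality and \eqref{eq:Zr} give $|L|\succeq(m/n)^{n/2}/\|g\|_\infty$. By the Milman--Pajor inequality, $L$ contains a cell of volume at least $2^{-n}|L|$.

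(ii) Suppose that $x\in K_t\setminus\mathcal C(K,v)$. By convexity there is a half-space $H\ni x$ whose interior misses $\mathcal C(K,v)$. But $\mu(H)\gr t$, so (i) with $D=H$ produces a point of $\mathcal C(K,v)$ in the interior of $H$.
\end{proof}

From now on $C_1=C_0+3$. The next lemma compares thin and thick depth shells.

\begin{lemma}\label{lem:shell}
If $0<t\ls1/3$ and $0<\eta\ls\tau\ls C_1\log(1/t)$, then
$$\mu(K_{te^{-\eta}}\setminus K_t)\succeq\frac\eta\tau\,\mu(K_{te^{-\tau}}\setminus K_t).$$
\end{lemma}

\begin{proof}
Assume that $b_\mu=0$, so that $\psi(0)\ls1$, and put $p=\log(1/t)\gr\log3>1$. Fix $u\in S^{n-1}$. The function $\rho(r)=\max\{s\gr0:\psi(su)\ls r\}$ is non-negative, non-decreasing and concave on $[1,\infty)$. Therefore
$$\rho(p+\eta)-\rho(p)\gr\frac\eta\tau\big(\rho(p+\tau)-\rho(p)\big),\qquad\rho(p+\tau)\ls\frac{p+\tau-1}{p-1}\,\rho(p)\ls C\rho(p).$$
So the map $s\mapsto s'=\rho(p)+\frac\eta\tau(s-\rho(p))$ sends $(\rho(p),\rho(p+\tau)]$ into $(\rho(p),\rho(p+\eta)]$, and $s/C\ls s'\ls s$. By \eqref{eq:radial}, $f(s'u)(s')^{n-1}\succeq f(su)s^{n-1}$. It remains to integrate in polar coordinates.
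\end{proof}

If a half-space $H$ realizes the depth of $x$, then $x$ is the barycenter of the section of $\mu$ by $\partial H$ \cite[Proposition~3.3]{P}; for convex bodies this goes back to Dupin. We need a quantitative form of this fact.

\begin{theorem}\label{th:section}
Let $H$ be a half-space and let $x\in\partial H$ satisfy $q(x)>0$. Let $Y$ be a random point of $\partial H$ with density proportional to $f$. For a unit vector $\theta$ parallel to $\partial H$ put
$$a=\big(\E\ip{Y-x}{\theta}_-\big)^{1/2},\qquad b=\big(\E\ip{Y-x}{\theta}_+\big)^{1/2}.$$
Then
$$q(x)\ls\frac{4ab}{(a+b)^2}\,\mu(H).$$
\end{theorem}

\begin{proof}
The case $a=b$ is trivial. We may thus assume that $a<b$, $x=0$ and $H=\{\ip{\cdot}{u}\gr0\}$ with $u\in S^{n-1}$. Let $g(s,z)$ be the marginal of $f$ in the coordinates $s=\ip{y}{\theta}$, $z=\ip{y}{u}$. It is log-concave and positive near the origin. By a theorem of Ball~\cite{Ball}, the planar star body $L$ with radial function
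$$\rho_L(\omega)=\Big(2\int_0^\infty rg(r\omega)\,dr\Big)^{1/2}$$
is convex. Polar integration gives $|L\cap G|=\int_Gg\gr q(0)$ for every half-plane $G$ with $0\in\partial G$, and $|L\cap\{z\gr0\}|=\mu(H)$. After multiplying $a$ and $b$ by a common factor, $L$ meets the $s$-axis in $[-a,b]$.

A supporting line of $L$ at $(-a,0)$ is not horizontal. Applying a shear that fixes the $s$-axis pointwise, we may assume that $L\subseteq\{s\gr-a\}$. Let $z=\phi(s)$ be the upper boundary of $L$. The function $\phi$ is concave, and non-negative on $[-a,b]$. With $k=\phi(a)/a$ we have $\phi(s)\gr ks$ on $[-a,a]$ and $\phi(s)\ls ks$ for $s\gr a$. Hence
$$q(0)\ls|L\cap\{z\gr ks\}|\ls\int_{-a}^a(\phi(s)-ks)\,ds=\int_{-a}^a\phi(s)\,ds.$$
The affine function $\phi(a)(b-s)/(b-a)$ is at least $\phi$ on $[-a,a]$ and at most $\phi$ on $[a,b]$. It follows that $\int_a^b\phi\gr\frac{(b-a)^2}{4ab}\int_{-a}^a\phi$, and so
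$$\mu(H)\gr\int_{-a}^b\phi\gr\frac{(a+b)^2}{4ab}\int_{-a}^a\phi\gr\frac{(a+b)^2}{4ab}\,q(0).$$
This is the assertion.
\end{proof}

\begin{corollary}\label{cor:cap}
Let $0<r<s\ls1$. Every half-space $H$ with $\mu(H)\ls s$ satisfies
$$\mu(H\cap K_r)\preceq(s-r)\Big(\frac{\log(s/r)}n\Big)^{(n-1)/2}.$$
\end{corollary}

\begin{proof}
Put $\tau=\log(s/r)$. Consider the half-spaces $H'\subseteq H$ whose boundary meets $K_r$. They satisfy $r\ls\mu(H')\ls s$, so their boundaries fill a slab of measure at most $s-r$. Fix such an $H'$, and let $\sigma$ be the probability measure on $\partial H'$ with density proportional to $f$. By Fubini's theorem it suffices to show that $\sigma(K_r)\preceq(\tau/n)^{(n-1)/2}$. This is trivial if $\tau>n-1$.

Let $Y$ have law $\sigma$ and let $x\in K_r\cap\partial H'$. Take a unit vector $\theta$ parallel to $\partial H'$ with $d=\ip{x-b_\sigma}{\theta}>0$, and set
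$$W=\ip{Y-b_\sigma}{\theta},\qquad\alpha=\E(W-d)_+,\qquad\kappa=\sqrt{1+d/\alpha}.$$
Since $\E(W-d)_-=\alpha+d$, Theorem~\ref{th:section} gives $(1+\kappa)^2\ls4\kappa e^\tau$. Thus $\kappa\ls4e^\tau$ and $(\kappa-1)^2\ls4\kappa(e^\tau-1)$.

If $\tau\ls1$, then $d=(\kappa^2-1)\alpha\ls C\sqrt\tau\,\E|W|$. As $\theta$ is arbitrary, $x\in b_\sigma+C\sqrt\tau\,Z_1(\sigma)$. If $1\ls\tau\ls n-1$, then
$$d\ls16e^{2\tau}\alpha\ls16e^{2\tau}d^{1-\tau}\,\E|W|^\tau,$$
so $d\ls16e^2\|W\|_\tau$ and $x\in b_\sigma+16e^2Z_\tau(\sigma)$. In both cases the upper bound in \eqref{eq:Zr}, in dimension $n-1$, gives the required estimate.
\end{proof}

\section{Sharp half-space coverings}\label{sec:cover}

For the upper bound we keep the two-step scheme of \cite{P}: first cover $\partial K_t$ by Macbeath regions, then work inside each region. The first step now rests on Proposition~\ref{prop:cells} and the second on \eqref{eq:NNR}. For the lower bound we compare a depth shell with the part of it that one half-space can cover, in the spirit of the facet counts in \cite{BPor,BP}.

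\begin{lemma}\label{lem:helly}
{\rm(i)} If $D$ is compact and convex and $q<s$ on $D$, then $D$ is covered by the interiors of at most $n+1$ half-spaces of measure less than $s$.

{\rm(ii)} Let $t\ls1/3$. If the interiors of some half-spaces of measure less than $1/e$ cover $\partial K_t$, then they cover $W_t$.
\end{lemma}

\begin{proof}
(i) Each point of $D$ is interior to a half-space of measure less than $s$. By compactness, finitely many such half-spaces $H_j$ suffice. The convex sets $D\setminus\operatorname{int}(H_j)$ have empty intersection, and Helly's theorem applies.

(ii) None of the half-spaces contains $b_\mu$. For $y\in W_t$ the segment $[b_\mu,y]$ meets $\partial K_t$, and an open half-space containing the meeting point but not $b_\mu$ contains $y$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $0<t\ls1/3$, $m=m(t)$, $0<\eta\ls m$, $K=K_{te^{-C_0m}}$ and $x\in\partial K_t$. Then $\partial K_t\cap M_K^{4/5}(x)$ is covered by the interiors of at most $C^n(m/\eta)^{(n-1)/2}$ half-spaces of measure less than $\min\{e^\eta t,1/e\}$.
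\end{lemma}

\begin{proof}
Put $p=\log(1/t)$. Since $p-1\gr p/12\gr\eta/12$, we may replace $\eta$ by $\min\{\eta,p-1\}$ and assume that $s=e^\eta t\ls1/e$. Let $A=(K-x)\cap(x-K)$ and $D=x+\frac45A$. On $x+A$ we have $\psi\ls p+C_0m$. Since $\psi(x)=p$, convexity and symmetry give $|\psi-p|\ls C_0m$ there. Consequently $\psi$ is $10C_0m$-Lipschitz on $D$ for the norm with unit ball $A$.

If $D\cap K_s=\varnothing$, apply Lemma~\ref{lem:helly}(i) to $D$. Otherwise put $\delta=\eta/(100C_0m)$ and $L=(D\cap K_s)+\delta A\subseteq x+A$. The polytope $P$ of \eqref{eq:NNR} satisfies
$$D\cap K_s\subseteq\operatorname{int}(P),\qquad P\subseteq(D\cap K_s)+5\delta A.$$
On $P\cap D$ we therefore have $\psi\ls p-\eta+50C_0m\delta<p$, so $\partial K_t\cap D$ misses $P$. It is thus covered by the sets $G\cap D$, where $G$ runs over the outer half-spaces of the facets of $P$. Each of these sets is compact, convex and disjoint from $K_s$, and we apply Lemma~\ref{lem:helly}(i) to it.
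\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
Put $m=m(t)$ and $K=K_{te^{-C_0m}}$. By Proposition~\ref{prop:cells}(ii), every $x\in\partial K_t$ is the center of a cell $x+B\subseteq K$ of weight at least $(c_0m/n)^{n/2}t$. We have $x+\frac15B\subseteq M_K^{1/5}(x)$, and half of the volume of $x+\frac15B$ lies beyond a supporting hyperplane of $K_t$ at $x$. Hence
$$\mu\big(M_K^{1/5}(x)\setminus K_t\big)\succeq(m/n)^{n/2}t.$$
Take $x_1,\ldots,x_I\in\partial K_t$ such that the regions $M_K^{1/5}(x_i)$ form a maximal disjoint family. The number $I$ does not depend on $\eta$. With $S_\eta=K_{te^{-\eta}}\setminus K_t$, Lemma~\ref{lem:shell} gives
\begin{equation}\label{eq:packing}
(m/n)^{n/2}\,tI\preceq\mu(K\setminus K_t)\preceq\mu(S_\eta)/\eta.
\end{equation}
By \eqref{eq:macbeath} the regions $M_K^{4/5}(x_i)$ cover $\partial K_t$. Lemmas~\ref{lem:local} and~\ref{lem:helly}(ii) then give $N_\mu(t,\varepsilon)\preceq(m/\eta)^{(n-1)/2}I$.

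On the other hand, apply Corollary~\ref{cor:cap} with $r=e^{-\eta}t$ and $s=e^\eta t\ls1$. Since $s-r\ls2e^n\eta t$, a half-space of measure at most $e^\eta t$ meets $S_\eta\subseteq W_t$ in measure at most $C^n\eta t(\eta/n)^{(n-1)/2}$. Together with \eqref{eq:packing}, this yields
\begin{equation}\label{eq:chain}
N_\mu(t,\varepsilon)\preceq\Big(\frac m\eta\Big)^{(n-1)/2}I\preceq\Big(\frac n\eta\Big)^{(n-1)/2}\frac{\mu(S_\eta)}{\eta t}\preceq N_\mu(t,\varepsilon)
\end{equation}
for all $0<\eta\ls m$. The choice $\eta=\log2$ shows that
\begin{equation}\label{eq:I}
tI\simeq(n/m)^{(n-1)/2}\Delta_\mu(t),
\end{equation}
and the first equivalence of the theorem follows.

For the second one we show that $tI\simeq w_\mu(t)$. Taking $\eta=m$ in \eqref{eq:chain} gives $w_\mu(t)\ls e^mtN_\mu(t,e^m-1)\preceq tI$. If $m=n$, the converse follows from \eqref{eq:I}. If $m<n$, apply Corollary~\ref{cor:cap} with $s=1$ to a half-space containing $K_{t/2}$. This gives $\Delta_\mu(t)\ls\mu(K_{t/2})\preceq(m/n)^{(n-1)/2}$, so $tI\preceq1$. Finally $w_\mu(t)\gr t>e^{-n}$, because $W_t$ contains a half-space of measure $t$.
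\end{proof}

We record the comparison contained in Theorem~\ref{th:main}:
\begin{equation}\label{eq:delta-w}
\Delta_\mu(t)\simeq\big(m(t)/n\big)^{n/2}w_\mu(t),\qquad0<t\ls1/3.
\end{equation}
The next statement sharpens \cite[Corollary~3.19]{P} and adds the matching lower bound.

\begin{corollary}
Let $0<t\ls1/6$ and $0<\varepsilon\ls1$. The least number $F$ of facets of a polytope $P$ with $K_{(1+\varepsilon)t}\subseteq P\subseteq\operatorname{int}(K_t)$ satisfies $F\simeq(n/\varepsilon)^{(n-1)/2}\Delta_\mu(t)/t$.
\end{corollary}

\begin{proof}
The open half-spaces constructed above cover $W_t$ and have measure less than $(1+\varepsilon)t$. The complement of their union is a polytope of the required kind. Conversely, given $P$, we have $q\ls(1+\varepsilon)t$ on the outer half-space $G$ of each facet. Apply Lemma~\ref{lem:helly} to the sets $G\cap K_t$ with $s=(1+1.1\varepsilon)t<1/e$. This gives $N_\mu(t,1.1\varepsilon)\ls(n+1)F$.
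\end{proof}

\begin{remark}\label{rem:range}\rm
The range of $\eta$ cannot be substantially enlarged. For the uniform measure on a Euclidean ball, $w_\mu(t)\simeq t^{2/(n+1)}$. If $n\ls\eta\ls\log(1/t)$, then
$$N_\mu(t,e^\eta-1)\ls N_\mu(e^{\eta-n}t,e^n-1)\preceq e^{-\eta/3}w_\mu(t)/t,$$
which violates the formula of Theorem~\ref{th:main} when $\eta/n\to\infty$. The lower bound also needs some restriction on $t$. Indeed, $N_\mu(t,\varepsilon)\ls2$ for $t=1/(2+2\varepsilon)$, however small $\varepsilon$ is.
\end{remark}

\begin{remark}\label{rem:slicing}\rm
Suppose that $\mu$ has identity covariance. Its one-dimensional marginal densities are at most $1$, so $K_{1/3}+\frac16B_2^n\subseteq K_{1/6}$. The Brunn--Minkowski inequality and Lemma~\ref{lem:density} give $\Delta_\mu(1/3)\succeq n^{-n/2}\|f\|_\infty$. Since $N_\mu(1/3,1)\ls2$, the lower bound in Theorem~\ref{th:main} implies $\|f\|_\infty\ls C^n$, which is the slicing theorem.
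\end{remark}

\section{Sharp containment coverings for small half-spaces}\label{sec:containment}

We now work in the space of affine functions $\ip{\xi}{\cdot}+\alpha$, identified with $\R^{n+1}$. Regions of this space are compared with cells through volume products. For convex bodies, this use of polarity appears in \cite{NNR,AFM24,AM}.

Let $H$ be a half-space of measure $0<t\ls1/2$. Define the affine function $\ell_H$ by requiring that $H=\{\ell_H\gr0\}$ and that the density $h$ of $\ell_H$ under $\mu$ satisfies $h(0)=t$. Let $T(r)=\mu(\ell_H\gr r)$. Both $T$ and $1-T$ are log-concave, so $h/T$ is non-decreasing and $h/(1-T)$ is non-increasing. It follows that
\begin{equation}\label{eq:hazard}
T(r)\ls te^{-r},\qquad h(r)\ls2te^{|r|}\qquad(r\in\R).
\end{equation}

\begin{lemma}\label{lem:local-containment}
Let $0<t\ls1/2$, $1\ls m\ls n$ and $0<\eta\ls m$, and let $Q$ be a cell of weight $v>0$. There is a family of at most
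$$C^n\Big(\frac n\eta\Big)^{n-1}\Big(\frac mn\Big)^n\,\frac tv$$
Borel sets of measure at most $e^\eta t$ such that every half-space $H$ of measure $t$ with $|\ell_H|\ls C_1m$ on $Q$ lies in one of them.
\end{lemma}

\begin{proof}
Write $Q=x+B$ and $a=\inf_Qf$. Let $\mathcal L$ be the set of the functions $\ell_H$ in question. For $\ell\in\mathcal L$ consider the convex function
$$V_\ell=n+|\ell|+\log_+(a/f),$$
which equals $+\infty$ on $\{f=0\}$.

\smallskip\noindent\emph{Step 1.} We claim that, for an absolute constant $C_2\gr1$,
\begin{equation}\label{eq:enlarge}
\mu(\ell+\delta V_\ell\gr\beta)\ls te^{-\beta+C_2n\delta},\qquad0<\delta\ls1/40,\quad0\ls\beta\ls1.
\end{equation}
Put $g=fe^{-2|\ell|}$, let $z$ maximize this log-concave function, and set $U=\log(g(z)/g)$. Since $g(z)\gr g(x)\gr ae^{-2C_1n}$, we have $\log_+(a/f)\ls2C_1n+U$. Let $k_0=\lceil10C_1n\rceil$. At a point where $f>0$ and $\ell<\beta\ls\ell+\delta V_\ell$, the bound $|\ell|\ls1+(\beta-\ell)$ gives
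$$0<\beta-\ell\ls2\delta(k_0+U).$$
The points with $U\ls k_0$, together with $\{\ell\gr\beta\}$, thus lie in $\{\ell\gr\beta-4\delta k_0\}$. By \eqref{eq:hazard} this set has measure at most $te^{-\beta+4\delta k_0}$.

The points $y$ with $k<U(y)\ls k+1$, for an integer $k\gr k_0$, lie in the slab $0<\beta-\ell\ls5\delta k$. Log-concavity gives $g(y)\ls e^{-k/2}g((y+z)/2)$, and so
$$f(y)\ls e^{2+10\delta k}g(y)\ls e^{2-k/4}g((y+z)/2).$$
By \eqref{eq:hazard}, the density of $\ell$ under $g(y)\,dy$ is at most $2t$. Hence these points have measure at most $5e^2\delta t\,2^nke^{-k/4}$. The sum over $k\gr k_0$ is at most $C\delta t$, and \eqref{eq:enlarge} follows.

\smallskip\noindent\emph{Step 2.} Put $C_3=8C_2+4$ and $\delta=\eta/(40C_2C_3n)$. For $\ell\in\mathcal L$ define
$$\mathcal N_\ell=\{\lambda\ell+\beta+\delta\varphi:\ 1\ls\lambda\ls2,\ 0\ls\beta\ls1,\ \varphi\text{ affine},\ |\varphi|\ls V_\ell\}.$$
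We estimate the volume of this set. The set $R=\{V_\ell\ls(C_1+2)n\}$ is a convex body, and $V_\ell\ls(C_1+1)n$ on $Q$. Convexity and $V_\ell\gr n$ imply that $V_\ell(y)\gr n\|y-x\|_{R-R}$ for all $y$. Hence every $\varphi=\ip{\zeta}{\cdot-x}$ with $\zeta\in n(R-R)^\circ$ is allowed. With $\xi=\nabla\ell$, Fubini's theorem and the Bourgain--Milman inequality give
$$|\mathcal N_\ell|\gr\|\xi\|_2(\delta n)^{n-1}\big|\operatorname{Proj}_{\xi^\perp}(R-R)^\circ\big|\succeq\frac{\|\xi\|_2\,\delta^{n-1}}{|(R-R)\cap\xi^\perp|}.$$
Let $\omega$ be the width of $R$ in the direction of $\xi$. On $R$ we have $f\succeq a$ and $|\ell|\ls(C_1+1)n$. Using \eqref{eq:hazard} in the last step, we get
$$\frac{2\omega}n\,|(R-R)\cap\xi^\perp|\ls|R-R|\ls4^n|R|\preceq\frac{\mu(R)}a\preceq\frac{\omega\|\xi\|_2\,t}a.$$
Thus $|\mathcal N_\ell|\succeq\delta^{n-1}a/t$.

All members of $\mathcal N_\ell$ are bounded by $Cm$ in absolute value on $Q$, because $\delta n\ls m$. By the Blaschke--Santal\'o inequality, the affine functions with this property fill a volume at most $2(Cm)^{n+1}|B^\circ|\preceq(m/n)^n/|B|$. Therefore a maximal disjoint family of sets $\mathcal N_\ell$ has at most $C^n\delta^{1-n}(m/n)^nt/v$ members.

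\smallskip\noindent\emph{Step 3.} To each member $\mathcal N_\ell$ of this family we assign the set $\{\ell+C_3\delta V_\ell\gr0\}$. By \eqref{eq:enlarge} its measure is at most $e^\eta t$. It remains to show that it contains $\{\ell'\gr0\}$ whenever $\ell'\in\mathcal L$ and $\mathcal N_{\ell'}$ meets $\mathcal N_\ell$. Only points with $f>0$ need to be considered.

There are $\lambda,\lambda'\in[1,2]$ and $\gamma\in[-1,1]$ with $|\lambda'\ell'-\lambda\ell-\gamma|\ls\delta(V_\ell+V_{\ell'})$. This implies $V_{\ell'}\ls2V_\ell+\delta(V_\ell+V_{\ell'})$. Hence $V_{\ell'}\ls3V_\ell$, and likewise $V_\ell\ls3V_{\ell'}$. Consequently
\begin{equation}\label{eq:close}
|\lambda'\ell'-\lambda\ell-\gamma|\ls4\delta\min\{V_\ell,V_{\ell'}\}.
\end{equation}
If $\gamma>0$, then $\{\ell\gr0\}\subseteq\{\ell'+4\delta V_{\ell'}\gr\gamma/2\}$, and \eqref{eq:enlarge} gives $t\ls te^{-\gamma/2+4C_2n\delta}$. So in every case $\gamma\ls8C_2n\delta\ls8C_2\delta V_\ell$. By \eqref{eq:close}, $\ell'\gr0$ now implies $\lambda\ell\gr-C_3\delta V_\ell$, and hence $\ell+C_3\delta V_\ell\gr0$.
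\end{proof}

\begin{proposition}\label{prop:family}
Let $0<t\ls1/2$, $1\ls m\ls n$ and $0<\eta\ls m$. Let $E$ be a Borel set and $\mathcal H$ a family of half-spaces of measure $t$. Assume that for each $H\in\mathcal H$ the set $H\cap E$ contains a half-space of measure at least $te^{-3m}$. Then there is a family of at most
$$C^n\Big(\frac n\eta\Big)^{n-1}\frac{\mu(E\cap K_{te^{-C_1m}})}t$$
Borel sets of measure at most $e^\eta t$ such that every $H\in\mathcal H$ lies in one of them.
\end{proposition}

\begin{proof}
Put $K=K_{te^{-C_1m}}$. By Proposition~\ref{prop:cells}(i), each $H\cap E\cap K$ contains a cell $x_H+B_H$ of weight at least $(cm/n)^{n/2}t$. Choose $H_i\in\mathcal H$ so that the regions $M_K^{1/5}(x_{H_i})$ form a maximal disjoint family. The cells $Q_i=x_{H_i}+\frac15B_{H_i}$ are disjoint, so their weights $v_i$ satisfy
$$v_i\succeq(m/n)^{n/2}t,\qquad\sum_iv_i\ls\mu(E\cap K).$$
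Let $H\in\mathcal H$. By \eqref{eq:hazard} we have $q\ls te^{-\ell_H}$, so $\ell_H\ls C_1m$ on $K$. Since $\ell_H(x_H)\gr0$, reflection in $x_H$ gives $|\ell_H|\ls C_1m$ on $M_K^1(x_H)$. By maximality and \eqref{eq:macbeath}, this region contains some $Q_i$. It thus suffices to apply Lemma~\ref{lem:local-containment} to each $Q_i$ and to note that $(m/n)^nt/v_i\preceq v_i/t$.
\end{proof}

We turn to the lower bound. Assume that $b_\mu=0$, $0<\eta\ls n$ and $e^\eta t\ls1/3$. Put
$$\eta'=\min\{\eta,1/20\},\qquad\tau=\eta+\eta',\qquad s=e^\tau t,$$
so that $\log(1/s)>1.04$. Define the quantiles $r_\alpha(u)$ by $\mu(\ip{\cdot}{u}\gr r_\alpha(u))=\alpha$. They are continuous in $u\in S^{n-1}$, and $0<r_s(u)<r_t(u)$. Set
$$d(u)=r_t(u)-r_s(u),\qquad\ell_u(y)=\frac{\ip{y}{u}-r_s(u)}{d(u)},\qquad f^*(u)=\sup_{\{\ell_u\gr0\}}f.$$
Then $\mu(\ell_u\gr0)=s$ and $\mu(\ell_u\gr1)=t$. By log-concavity of the tail,
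\begin{equation}\label{eq:tail}
\mu(\ell_u\gr-r)\ls se^{\tau r},\qquad r\gr0.
\end{equation}
We count directions with the measure
$$\Omega(U)=\int_U\frac{du}{d(u)^nf^*(u)},\qquad U\subseteq S^{n-1}.$$

\begin{lemma}\label{lem:one-set}
Let $A$ be a Borel set with $\mu(A)\ls e^\eta t$, and let $U$ be the closure of $\{u:\{\ell_u\gr1\}\subseteq A\}$. Then $\Omega(U)\preceq n^{-n}/(\eta t)$.
\end{lemma}

\begin{proof}
Assume that $U\ne\varnothing$. Let $\Phi=\sup_{u\in U}\ell_u$ and $P=\{\Phi\ls1\}$. The set $P$ is closed and convex, and its complement lies in $A$. We first show that
\begin{equation}\label{eq:layer}
\mu(0\ls\Phi\ls1)\preceq\eta t.
\end{equation}
Put $\rho=1/(100\tau)$. By \eqref{eq:tail}, each $\{\ell_u\gr-\rho\}$ lies in a half-space of measure $s'=e^{1/100}s\ls\min\{1/2,e^{3n}t\}$. Apply Proposition~\ref{prop:family} to these half-spaces, for all $u$ with $\{\ell_u\gr1\}\subseteq A$. We use the level $s'$, the set $E=A$, and the value $n$ for both of its parameters $m$ and $\eta$. Summing the measures of the covering sets gives
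$$\mu(\Phi>-\rho)\preceq\mu(A)\preceq t.$$
This proves \eqref{eq:layer} if $\eta\gr1/100$.

Otherwise $\rho\gr1/2$. Gr\"unbaum's inequality and \eqref{eq:tail} give $\Phi(0)\ls-4\rho$, so $\Phi\ls-\rho$ on $\frac12P$. The function $F(r)=\mu(\Phi\ls r)$ is log-concave, and \eqref{eq:radial} gives $F(-\rho)\gr\mu(\frac12P)\succeq\mu(P)\gr2/3$. Therefore
$$F(1)-F(0)\ls\log\frac{F(1)}{F(0)}\ls\frac1\rho\log\frac{F(0)}{F(-\rho)}\ls\frac{1-F(-\rho)}{\rho F(-\rho)}\preceq\eta t.$$
Since $\{\Phi=0\}$ is a null set, \eqref{eq:layer} follows.

For $u\in U$ the convex set $P\cap\{\ell_u\gr0\}$ has measure at least $s-e^\eta t\gr\eta't$. By Proposition~\ref{prop:cells}(i) with $m=n$, it contains a cell $x+B$ of weight at least $v=c_0^{n/2}\eta't\simeq\eta t$. Put $Y=\mathcal C(P,2^{-n}v)$. Then $x+\frac12B\subseteq Y$, and so
$$|Y\cap\{\ell_u\gr0\}|\succeq\eta t/f^*(u).$$
Now fix $y\in Y$ and a cell $y+B'\subseteq P$ of weight at least $2^{-n}v$. Let $U_y=\{u\in U:\ell_u(y)\gr0\}$. This set is empty unless $0\ls\Phi(y)\ls1$. For $u\in U_y$ we have $\ell_u\ls1$ on $y+B'$, so $u/d(u)\in(B')^\circ$. By the Blaschke--Santal\'o inequality,
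$$\int_{U_y}d(u)^{-n}\,du\ls n|(B')^\circ|\preceq n^{-n}f(y)/(\eta t).$$
Fubini's theorem and \eqref{eq:layer} now give
$$\eta t\,\Omega(U)\preceq\int_Y\int_{U_y}d(u)^{-n}\,du\,dy\preceq\frac{n^{-n}}{\eta t}\,\mu(0\ls\Phi\ls1)\preceq n^{-n},$$
as claimed.
\end{proof}

In the next proof we change variables by a gradient map and bound the Jacobian with the slicing theorem. This was done for the logarithmic Laplace transform in \cite{BP,GP}.

\begin{lemma}\label{lem:total}
We have $\Omega(S^{n-1})\succeq\eta^{-n}\Delta_\mu(t)/t^2$.
\end{lemma}

\begin{proof}
Put $p=\log(1/t)$ and $m=m(t)$. Note that $\tau/d(u)$ is the mean slope of the convex function $r\mapsto-\log\mu(\ip{\cdot}{u}\gr r)$ on $[r_s(u),r_t(u)]$.

Suppose first that $p\ls4n$. Comparison with the mean slope on $[0,r_t(u)]$ gives $\tau/d(u)\gr(p-1)/r_t(u)$. Markov's inequality gives $r_t(u)\ls e^4h_{Z_m(\mu)}(u)$. By polar integration, the Bourgain--Milman inequality and \eqref{eq:Zr},
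$$\Omega(S^{n-1})\succeq\Big(\frac m\eta\Big)^n\frac{|Z_m(\mu)^\circ|}{\|f\|_\infty}\succeq\eta^{-n}\Big(\frac mn\Big)^{n/2}.$$
This suffices, by \eqref{eq:delta-w} and $t\gr e^{-4n}$.

Suppose now that $p>4n$. Then $4s\ls e^{-n}$, and by \eqref{eq:delta-w} the set $E=K_{2s}\setminus K_{4s}$ satisfies $\mu(E)\simeq w_\mu(4s)\gr\Delta_\mu(t)$. For affine $\ell$ define $\Psi(\ell)=\frac12\int\ell_+^2\,d\mu$. Its gradient
$$\nabla\Psi(\ell)=\int\ell_+(y)\,(y,1)\,d\mu(y)$$
is Lipschitz. At a non-zero $\ell$ its Hessian is $\int_H(y,1)\otimes(y,1)\,d\mu$, where $H=\{\ell\gr0\}$. When $\mu(H)>0$, the slicing theorem gives
\begin{equation}\label{eq:jacobian}
\det\nabla^2\Psi(\ell)=\mu(H)^{n+1}\det\Cov\big(\mu(\,\cdot\mid H)\big)\preceq\frac{\mu(H)^{n+3}}{(\sup_Hf)^2}.
\end{equation}

Let $\Gamma=\{r(x,1):x\in E,\ 0<r\ls s\}$, and fix $r(x,1)\in\Gamma$. The function $\ell\mapsto r\ell(x)-\Psi(\ell)$ is negative where $\ell(x)<0$. On the cone $\ell(x)\gr0$ it tends to $-\infty$ at infinity, because $x$ is interior to the support of $\mu$. So it has a maximum, at which $\nabla\Psi(\ell)=r(x,1)$. Thus $\nabla\Psi$ maps $\mathcal E=(\nabla\Psi)^{-1}(\Gamma)$ onto $\Gamma$.

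Let $\ell\in\mathcal E$ and $\nabla\Psi(\ell)=r(x,1)$. Then $x$ is the barycenter of the log-concave probability measure $r^{-1}\ell_+\,d\mu$. In particular $x\in H$, so $\mu(H)\gr2s$. Also $\ell$ is not constant, since $x\ne b_\mu$. If $G$ is a half-space realizing $q(x)$, then Gr\"unbaum's inequality, the Cauchy--Schwarz inequality and Borell's lemma give
$$\frac{r^2}{e^2}\ls\Big(\int_G\ell_+\,d\mu\Big)^2\ls4s\int\ell_+^2\,d\mu\ls\frac{Csr^2}{\mu(H)}.$$
Hence $\mu(H)\ls Cs$. Write $\ell=\lambda(\ip{\cdot}{u}-r_s(u))+\alpha$ with $\lambda>0$ and $u\in S^{n-1}$. From $\mu(H)\gr2s$ and $\alpha s\ls r\ls s$ we get $0<\alpha\ls1$ and $\sup_Hf\gr f^*(u)$. The tail in direction $u$ drops by a factor of at least $2$ on $[r_s(u)-1/\lambda,r_s(u)]$. Comparing mean slopes gives $\lambda\log2\ls\tau/d(u)$, and so $\lambda\ls3\eta/d(u)$.

We now use the area formula, together with \eqref{eq:jacobian} and $f(x)\ls\sup_Hf$:
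$$\frac{s^{n+1}}{n+1}\,\mu(E)=\int_\Gamma f(y/r)\,dy\,dr\preceq s^{n+3}\int_{S^{n-1}}\int_0^{3\eta/d(u)}\frac{\lambda^{n-1}}{f^*(u)}\,d\lambda\,du\preceq s^{n+3}\eta^n\,\Omega(S^{n-1}).$$
Since $s\simeq t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:containment}$]
Every half-space of measure at most $t$ lies in one of measure $t$, and the latter lies in $W_t$. Apply Proposition~\ref{prop:family} to all half-spaces of measure $t$, with $E=W_t$ and $m=m(t)$. Lemma~\ref{lem:shell} gives $\mu(W_t\cap K_{te^{-C_1m}})\preceq\Delta_\mu(t)$, and the upper bound follows.

Now let $(1+\varepsilon)t\ls1/3$ and take an optimal containment covering. The sets of directions that Lemma~\ref{lem:one-set} assigns to its members cover $S^{n-1}$. By Lemmas~\ref{lem:one-set} and~\ref{lem:total},
$$J_\mu(t,\varepsilon)\succeq n^n\eta t\,\Omega(S^{n-1})\succeq\Big(\frac n\eta\Big)^{n-1}\frac{\Delta_\mu(t)}t.$$
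This is the lower bound.
\end{proof}

\footnotesize
\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 52A23, 52C17; Secondary 52A27, 60D05.

\smallskip
\noindent\textbf{Keywords.} Cap covering numbers, log-concave measures, half-space depth, Macbeath regions, centroid bodies, slicing theorem.

\end{document}
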